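\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Analyticity of three-dimensional gravity waves]{Real Analyticity of\\
three-dimensional steady gravity waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth doubly periodic gravity water wave without stagnation
points, of any amplitude, is real analytic if its small divisors are bounded
below by a power. Outside a set of amplitudes of Hausdorff dimension zero this
covers the small diamond waves of Iooss and Plotnikov, whose analyticity was
left open by Alazard and M\'etivier.
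\end{abstract}
\maketitle

\section{Introduction}

We study steady water waves without surface tension, that is, solutions of the
free boundary problem
\begin{equation}\label{ww}
\begin{gathered}
\Delta\Phi=0\quad\text{for }-H<y<\eta(x),\ x\in\R^2,\\
\partial_n\Phi=0,\quad \tfrac12|\nabla\Phi|^2+gy=B\quad\text{on }
\Sigma=\{y=\eta(x)\}.
\end{gathered}
\end{equation}
Here $g>0$, $0<H\le\infty$, $\eta>-H$, $n$ is the upward unit normal, and
$\Phi=c\cdot x+\phi$ with $c$ a constant horizontal vector. The functions
$\eta$ and $\phi$ are periodic in $x$ with respect to a lattice, and $\Sigma$
is regarded as a torus. We require $\phi_y=0$ at $y=-H$, or $\nabla\phi\to0$
as $y\to-\infty$ if $H=\infty$. The velocity $U=\nabla\Phi|_\Sigma$ is tangent
to $\Sigma$, and its orbits are the \emph{streamlines}.

The main examples are the \emph{diamond waves}. For these the lattice is
spanned by vectors along the axes, $c=(1,0)$, $U_1>0$, $\eta$ is even in $x_1$
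and $x_2$, and $\phi$ is odd in $x_1$ and even in $x_2$.

The problem is not elliptic. Already for flat deep water the symbol
$(c\cdot k)^2-g|k|$ of its linearization vanishes on an unbounded curve, and
lattice points near this curve produce small divisors. All our waves will be
$C^\infty$ up to $\Sigma$. For diamond waves the step from $H^{12}$ to
$C^\infty$ was made, under a Diophantine condition, by Alazard and M\'etivier
\cite[Theorem 2.5]{AM}.

\section{Results}

Let $p=B-\frac12|\nabla\Phi|^2-gy$ be the pressure and let $a=-\partial_np$,
which is positive on $\Sigma$. The linearization of (\ref{ww}) reduces to the
operator
\begin{equation}\label{calL}
\cL v=-\operatorname{div}_\Sigma\bigl(a^{-1}(U\cdot\nabla v)\,U\bigr)
-\partial_nv
\end{equation}
on $\Sigma$, where in the last term $v$ is extended harmonically with the same
condition at the bottom as $\phi$. We call $\cL$ \emph{globally hypoelliptic}
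if every distribution $v$ on $\Sigma$ with $\cL v\in C^\infty$ is smooth. Our
standing assumption is
\begin{enumerate}
\item[(A)] $U$ has no zeros on $\Sigma$, and the streamlines either are all
closed or have a Diophantine rotation number.
\end{enumerate}
Every diamond wave satisfies (A).

\begin{theorem}\label{main}
If a smooth solution of (\ref{ww}) satisfies {\rm(A)} and $\cL$ is globally
hypoelliptic, then $\eta$ is real analytic and $\Phi$ is real analytic up to
$\Sigma$.
\end{theorem}

The hypothesis on $\cL$ is arithmetic. We shall choose coordinates $(s,r)$ on
$\Sigma$ in which the streamlines are the lines $r=\text{const}$, with
frequencies $k=(\sigma,\rho)$ running through a lattice $\Gamma^*$. A recursion
will then give constants $\nu>0$ and $\kappa_{-1},\kappa_0,\kappa_1,\dots$, and
we put
\begin{equation}\label{Theta}
\Theta_N(\sigma)=\nu\sigma^2+\sum_{j=-1}^N\kappa_j\sigma^{-j}.
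\end{equation}
Throughout, $\|\cdot\|_l$ is the $H^l$ norm.

\begin{theorem}\label{equiv}
For a smooth wave satisfying {\rm(A)} the following are equivalent.
\begin{enumerate}
\item[(i)] $\cL$ is globally hypoelliptic.
\item[(ii)] For some $d$ and $C$, $\|v\|_0\le C(\|\cL v\|_d+\|v\|_{-1})$ for all
smooth $v$.
\item[(iii)] For some $N\ge1$, $|\rho-\Theta_N(\sigma)|\ge|\sigma|^{-N}$ for all
$(\sigma,\rho)\in\Gamma^*$ with $|\sigma|$ sufficiently large.
\end{enumerate}
For a diamond wave it suffices to have {\rm(ii)} for $v$ odd in $x_1$ and even
in $x_2$.
\end{theorem}

Next we recall the waves of Iooss and Plotnikov \cite[Lemma 1.2, Theorem
1.3]{IP}. Take $H=\infty$ and $B=\frac12$, write $\psi=\phi|_\Sigma$, and fix
integers $m_0\ge23$, $N_0\ge3$. For almost every $\ell>0$ they obtain a set
$\cE\subset(0,1)$ with $2\eps^{-2}\int_{\cE\cap(0,\eps)}t\,dt\to1$ as
$\eps\to0$, and for each $\eps\in\cE$ a diamond wave of periods $2\pi$,
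$2\pi/\ell$,
\begin{equation}\label{IPwaves}
(\psi,\eta)=\sum_{j=1}^{N_0}\eps^j(\psi_j,\eta_j)+\eps^{N_0}W_\eps,\qquad
g=\frac1\omega+g_1\eps^2+O(\eps^4).
\end{equation}
Here $\omega=\sqrt{1+\ell^2}$, the $\psi_j,\eta_j$ are smooth, $g$ is a
truncated power series, $\eps\mapsto W_\eps$ is Lipschitz from $\cE$ to
$H^{m_0}$, and
\begin{gather*}
\psi_1=\sin x_1\cos\ell x_2,\qquad \eta_1=-\omega\cos x_1\cos\ell x_2,\\
g_1=\frac{\omega^3}4-\frac{\omega^2}2-\frac{3\omega}4+2+\frac1{2\omega}
-\frac{9\omega}{4(2\omega-1)}.
\end{gather*}
These waves are $C^\infty$ by \cite[\S2.3]{AM}.

\begin{theorem}\label{diamond}
There is $\eps_1>0$ such that the wave (\ref{IPwaves}) is real analytic for all
$\eps\in\cE\cap(0,\eps_1)$ outside a set of Hausdorff dimension zero.
\end{theorem}

Analyticity of two-dimensional waves is a theorem of Lewy \cite{Le}. In three
dimensions it was proved by Craig and Matei \cite{CM} when surface tension is
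present, which makes the problem elliptic; Hilder, To and Wahl\'en
\cite[Appendix E]{HTW} have done the same for capillary-gravity waves on
Beltrami flows. For pure gravity waves the best regularity theorem known to us
is the $C^\infty$ result of \cite{AM}; see also the account in \cite{BMV}. In
\cite[\S2.3]{AM} Alazard and M\'etivier name as their main open question
whether the waves (\ref{IPwaves}) are analytic, or at least Gevrey. By Theorem
\ref{diamond} the existence theorem of \cite{IP} holds with analytic waves,
after shrinking $\cE$ without affecting its density at $0$. We do not prove
that the exceptional set is empty.

Theorem \ref{main} needs neither smallness nor symmetry. The hypothesis of
\cite{AM} is an inequality of the type (iii), for the constants of their normal
form and with an exponent less than $3$. Here every exponent is allowed, and by
Theorem \ref{equiv} this is exactly the range in which the linearized equation
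has $C^\infty$ regularity.

The reduction of $\cL$ to constant coefficients is due to \cite{IP}, where it
builds on the descent method of Plotnikov and Toland \cite{PT}, and it was
refined in \cite{AM}. We carry it to all orders. The idea of counting the change
of coordinates among the unknowns is from \cite{IP2}. For invariant tori in
finite dimensions, analyticity is usually deduced from smoothness by an analytic
KAM theorem and local uniqueness, as in \cite{FLS}. We use instead Proposition
\ref{newton} below, which requires no estimate in spaces of analytic functions.

\section{Proof}

We begin with the sign of $a$. We have $\Delta p=-|\nabla^2\Phi|^2\le0$ and $p=0$
on $\Sigma$, and either $p_y=-g$ at the bottom or $p\to+\infty$ as
$y\to-\infty$. Hence $p$ attains its minimum on $\Sigma$ only, and $a>0$ by
Hopf's lemma.

Next we straighten the streamlines. The closed form $d\Phi$ is positive on $U$.
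So is $d(c'\cdot x+\phi)$ for $c'$ near $c$, and choosing $c'$ to make the
periods commensurable we obtain a fibration of $\Sigma$ by circles transverse
to $U$. The rotation number in (A) is that of the return map to one of these
circles. This map either has finite order, or has a Diophantine rotation number.
In both cases it is smoothly conjugate to a rotation, by averaging in the first
and by the Herman--Yoccoz theorem \cite{Y} in the second.

Thus there are a torus $\T$, the quotient of the plane of $\theta=(s,r)$ by a
lattice, and a smooth diffeomorphism $X=(x,y):\T\to\Sigma$ with $U=VX_s$, $V>0$.
The characters of $\T$ are $e_k=e^{ik\cdot\theta}$, $k=(\sigma,\rho)\in\Gamma^*$,
and
\begin{equation}\label{dioph}
|\sigma|\ge C^{-1}|k|^{-C}\quad\text{whenever }\sigma\ne0.
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over $\T$, and $\Pi$ the projection
on the modes with $\sigma=0$, which is the average along streamlines. Let
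$\partial_s^{-1}$ be the Fourier multiplier $(i\sigma)^{-1}$ on the modes with
$\sigma\ne0$, and $\partial_r^{-1}$ the multiplier $(i\rho)^{-1}$ on those with
$\sigma=0\ne\rho$, both being zero elsewhere. By (\ref{dioph}) they have finite
order. We orient $\T$ so that $X_s\times X_r=Jn$ with $J>0$, and set
$$h=|X_s|,\qquad f=\frac{X_s\cdot X_r}{h^2},\qquad q=\frac{V^2J}{ah}.$$

The coordinates can be chosen so that $q$ and $\Pi f$ are constant:
\begin{equation}\label{gauge}
q=\nu,\qquad \Pi f=\kappa_{-1}.
\end{equation}
Indeed, a change $s'=s'(s,r)$, $r'=r'(r)$ multiplies $q$ by
$(\partial_ss')^2/\partial_rr'$. Put
\begin{equation}\label{nu}
\lambda=\Pi(q^{-1/2}),\qquad\nu=\langle\lambda^{-2}\rangle.
\end{equation}
Then $s'=s+\partial_s^{-1}(\lambda^{-1}q^{-1/2})$,
$r'=r+\partial_r^{-1}(\nu^{-1}\lambda^{-2})$ is a diffeomorphism of $\T$ which
makes $q=\nu$. The further change $s'=s+\partial_r^{-1}f$, $r'=r$ preserves
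$q=\nu$ and subtracts $\Pi f-\langle f\rangle$ from $f$. This gives
(\ref{gauge}). In these coordinates
\begin{equation}\label{L}
L:=J\cL=\nu D_shD_s-\Lambda,\qquad D=-i\partial,\quad\Lambda=J\partial_n.
\end{equation}
The operator $L$ is real, and symmetric in $L^2(\T)$ by Green's formula.

For a diamond wave the streamlines solve $dx_2/dx_1=U_2/U_1$. The right side is
odd and periodic in $x_1$, so every solution is even and therefore periodic.
This proves (A). As initial coordinates we take $s=x_1$ and $r=$ the mean of
$x_2$ along the streamline. The two reflections become $s\mapsto-s$ and
$r\mapsto-r$. The first change above commutes with them, and the second is the
identity because $f$ is odd in $s$.

We now write (\ref{ww}) and the choice of coordinates as one system. The unknown
$w:\T\to\R^4$ consists of $\psi=\phi\circ X$ and the periodic part of $X$; the
linear part of $X$ is horizontal and stays fixed. For any $u$ near $w$ we define
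$J,n,h,f,\Lambda$ from the corresponding $X$. We let $U=U^sX_s+U^rX_r$ be the
tangent vector with $U\cdot X_i=c\cdot X_i+\partial_i\psi$ for $i=s,r$, and we
put $a=n\cdot\sum U^iU^jX_{ij}+gn_3$. At $u=w$ this agrees with
$-\partial_np$, by Euler's equation. Then $F(w)=0$, where
\begin{equation}\label{F}
\begin{gathered}
F_1=\Lambda\psi+J\,c\cdot n,\qquad F_2=\tfrac12U\cdot U+gy-B,\\
F_3=U^r,\qquad F_4=\log\frac{(U^s)^2J}{\nu ah},\qquad F_5=\Pi f-\kappa_{-1}.
\end{gathered}
\end{equation}
The map $F$ commutes with the translations $\tau_zu=u(\cdot+z)$. For each $d$
it extends holomorphically from a complex neighborhood of $w$ in some $H^m$ to
$H^d$. This is clear except for $\Lambda$, which is treated in Section
\ref{DN}.

It suffices to prove that $w$ is analytic. For then $\theta\mapsto x$ is an
analytic diffeomorphism, $\eta$ and $\phi|_\Sigma$ are analytic, and $\Phi$ is
analytic up to $\Sigma$ by the regularity theorem for the Dirichlet problem
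\cite{MN}.

\section{The general scheme}

We shall continue $z\mapsto\tau_zw$ to complex $z$, as in the parameter method
for elliptic and parabolic equations \cite{An}. Because the inverse of $F'(w)$
loses derivatives, the implicit function theorem is not available. However, in
a high derivative of a nonlinear expression only one factor can carry more than
half of the derivatives, a fact used for nonlinear sums of squares in
\cite{TZ}. Accordingly one step of Newton's method computes $2n$ Taylor
coefficients from $n$, and this doubling absorbs any fixed loss.

Let $\mathcal B$ be a complex Banach space on which the translations act by
linear isometries, again written $\tau_z$; on spaces of operators they act by
conjugation. We call $b\in\mathcal B$ \emph{subordinate} (to $w$) if there is a
holomorphic map $\tilde b$, from a neighborhood of $w$ in some complex $H^m$ to
$\mathcal B$, such that
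$$\tilde b(\tau_zw)=\tau_zb\quad\text{for all small }z\in\R^2.$$
The values of $\tilde b$ away from the translates of $w$ are unrestricted. In
particular no Diophantine condition will be needed there.

\begin{proposition}\label{newton}
Let $w$ be smooth, and let $F$ be a holomorphic map from a neighborhood of $w$
in $H^m$ to $H^d$ which commutes with translations and vanishes at $w$. Suppose
that on smooth functions
\begin{equation}\label{left}
EF'(w)+K=I,
\end{equation}
where $E:H^d\to L^2$ and $K:L^2\to L^2$ are bounded and subordinate, and $K$ is
compact. Then $w$ is real analytic.
\end{proposition}

\begin{proof}
Choose a projection $P$ on finitely many Fourier modes with $\|K(I-P)\|<1$. The
operators $E_1=(I-K(I-P))^{-1}E$ and $K_1=(I-K(I-P))^{-1}K$ are subordinate, and
$E_1F'(w)+K_1P=I$. Since $P\tau_zw$ is entire in $z$, we may define
$$G(z,u)=u-\tilde E_1(u)F(u)-\tilde K_1(u)(Pu-P\tau_zw).$$
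After increasing $m$, there are $\delta\in(0,1]$ and $M$ such that $G$ is
holomorphic with values in $L^2$, and bounded by $M$, for $z\in\mathbb C^2$,
$|z|<2\delta$ and $\|u-w\|_m<2\delta$. For small real $z$ we have
$G(z,\tau_zw)=\tau_zw$ and $\partial_uG(z,\tau_zw)=0$. Hence, for such $z$ and
for $u$ near $w$,
\begin{equation}\label{quad}
\|G(z,u)-\tau_zw\|_0\le C\|u-\tau_zw\|_m^2.
\end{equation}

Let $e$ stand for either coordinate vector of $\R^2$, and put
$$S(n,R)=\max_e\sum_{j=1}^n\frac{R^j}{j!}\|\partial_e^jw\|_m.$$
Suppose that $n\ge2m$, $0<R\le\delta$ and $S(n,R)\le\delta$. Let $w_n(t)$ be the
Taylor polynomial of degree $n$ of $t\mapsto\tau_{te}w$. Then $G(te,w_n(t))$ is
holomorphic and bounded by $M$ for $|t|\le R$. By (\ref{quad}) it differs from
$\tau_{te}w$ by $O(t^{2n+2})$ as $t\to0$ through real values. The two functions
therefore have the same Taylor coefficients up to order $2n$, and Cauchy's
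inequalities give
\begin{equation}\label{cauchy}
\|\partial_e^jw\|_0\le Mj!\,R^{-j},\qquad j\le2n.
\end{equation}
By Parseval's formula $\|\partial_e^jw\|_m$ is bounded by a constant
independent of $j$ times
$\sum_{e'}(\|\partial_{e'}^jw\|_0+\|\partial_{e'}^{j+m}w\|_0)$. So
$$\frac{\|\partial_e^jw\|_m}{j!}\le C_1n^mR^{-j-m},\qquad n<j\le2n-m,$$
with $C_1$ independent of $n$ and $R$. Define $n'=2n-m$, and define $R'\le R$ by
$(R'/R)^n=R^mn^{-m-2}$. There are at most $n$ new terms in $S(n',R')$, each at
most $C_1n^{-2}$, so that
\begin{equation}\label{step}
S(n',R')\le S(n,R)+C_1/n.
\end{equation}

Take $n_0\ge\max(2m,8C_1/\delta)$ and then $R_0\le\delta$ with
$S(n_0,R_0)\le\delta/2$. Iterating $(n,R)\mapsto(n',R')$ gives
$n_i=m+2^i(n_0-m)\ge2^{i-1}n_0$. Thus $\sum C_1/n_i\le\delta/2$, and by
(\ref{step}) and induction $S(n_i,R_i)\le\delta$ for all $i$. Moreover
$$\log\frac1{R_{i+1}}=\Bigl(1+\frac m{n_i}\Bigr)\log\frac1{R_i}
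+(m+2)\frac{\log n_i}{n_i}.$$
Since $n_i$ grows geometrically, $R_i$ decreases to a limit $R_\infty>0$. Now
(\ref{cauchy}) gives $\|\partial_e^jw\|_0\le Mj!\,R_\infty^{-j}$ for all $j$ and
both $e$, so the Fourier coefficients of $w$ decay exponentially.
\end{proof}

\section{Remarks on subordination}

The construction of $E$ and $K$ will use the following rules.

First, bounded multilinear maps which commute with translations preserve
subordination, and so does inversion in a Banach algebra. So does complex
conjugation: as $w$ is real, one may use $\overline{\tilde b(\bar u)}$.

Second, a \emph{subordinate function} will mean a smooth function which is
subordinate in every $H^l$. The components of $w$ are such functions. The class
is closed under products, under Fourier multipliers of polynomial growth, and
under composition with functions holomorphic near the range. It therefore
contains $J,h,f,V,a$ and the components of $n$ and $U$.

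Third, a \emph{subordinate operator of order $d$} will mean one which is
subordinate as a bounded operator $H^{l+d}\to H^l$ for every real $l$. This
class is closed under products, the orders adding, and under transposition. It
contains the Fourier multipliers of polynomial growth and the multiplications
by subordinate functions.

Finally, let $b_k$ be functions and $\epsilon_k$ positive numbers, indexed by a
subset of $\Gamma^*$. We write
$$b_k=\cO(\epsilon_k)$$
if the family $(b_k/\epsilon_k)$ is subordinate in $\ell^\infty(H^l)$ for every
$l$. Such a relation may be multiplied by any bounded numerical sequence, and
differential operators with subordinate coefficients may be applied to it. We
note that a bounded map into $\ell^\infty(H^l)$ is holomorphic if its
coordinates are, by Cauchy's formula. We also have
\begin{equation}\label{op}
\begin{gathered}
\text{if }b_k=\cO((1+|k|)^d),\text{ then }e_k\mapsto b_ke_k\\
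\text{is a subordinate operator of order }d.
\end{gathered}
\end{equation}
To see this, write the operator as $\sum_{j\in\Gamma^*}e_jM_j$, where $M_j$ is
the multiplier $k\mapsto\hat b_k(j)$. Its norm from $H^{l+d}$ to $H^l$ is at
most
$$C\sum_j(1+|j|)^{|l|}\sup_k\frac{|\hat b_k(j)|}{(1+|k|)^d}
\le C'\sup_k\frac{\|b_k\|_{|l|+3}}{(1+|k|)^d},$$
and the passage from $(b_k)$ to the operator is linear and commutes with
translations.

\section{The Dirichlet--Neumann operator and its expansion}\label{DN}

The symbolic expansion of $\Lambda$ is classical. We need to know that its
terms and its remainder are subordinate.

\begin{proposition}\label{propDN}
There are differential operators $T_j(k)$ on $\T$, of order at most $j$ and
positively homogeneous of degree $1-j$ in $k\in\R^2\setminus0$, whose
coefficients are subordinate in $C^l(\T\times\{|k|=1\})$ for every $l$, such
that
\begin{equation}\label{DNexp}
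e_{-k}\Lambda(be_k)=\sum_{j=0}^MT_j(k)b+\cO(|k|^{-M}),\qquad
k\in\Gamma^*\setminus0,
\end{equation}
for every $M\ge0$ and every subordinate function $b$. Moreover
$T_0=|\rho X_s-\sigma X_r|$, and $T_1-\partial_kT_0\cdot D$ has order zero.
\end{proposition}

\begin{proof}
We flatten the fluid by $(\theta,t)\mapsto(x(\theta),t+\chi(t)y(\theta))$,
$-H<t<0$. In deep water $\chi\equiv1$. Otherwise $\chi$ increases from $0$ near
$-H$ to $1$ near $0$, with $1+\chi'y>0$; this is possible since $\min y>-H$.
Laplace's equation becomes $\operatorname{div}(A\nabla\varphi)=0$, and $\Lambda$
is the conormal derivative at $t=0$. The symmetric matrix $A$ is independent of
$t$ in a strip $-t_0\le t\le0$, and for all $t$ if $H=\infty$. It is a rational
function of $w$ and $\nabla w$.

Replace $w$ by a complex $u$ close to it in $H^m$. Then $\operatorname{Re}A$
remains uniformly positive. Let $\mathfrak e$ be supported in the strip. The
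Lax--Milgram lemma solves $\operatorname{div}(A\nabla\varphi)=\mathfrak e$ with
$\nabla\varphi\in L^2$, $\varphi|_{t=0}=0$ and the natural condition at the
bottom. Differentiating in $\theta$ and using the normal trace theorem we get,
for $m$ large in terms of $l$,
\begin{equation}\label{energy}
\|(A\nabla\varphi)_t|_{t=0}\|_{l-1/2}\le
C\sum_{|\alpha|\le l}\|\partial_\theta^\alpha\mathfrak e\|_{L^2},
\end{equation}
where the subscript denotes the $t$ component. The solution is obtained by
inverting an operator holomorphic in $u$, so it is holomorphic in $u$.
Subtracting an extension of the Dirichlet data, we obtain the holomorphic
extension of $\Lambda$, and with it that of $F$.

Put $\hat k=k/|k|$ and $\xi=|k|t$. The polynomial
$$A_{tt}\mu^2+2i(A_{t\theta}\cdot\hat k)\mu-A_{\theta\theta}\hat k\cdot\hat k$$
has roots $\mu_\pm$, holomorphic in $u$, with $\pm\operatorname{Re}\mu_\pm$
bounded below by a positive constant. In the strip,
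$\operatorname{div}A\nabla$ takes $e_ke^{\mu_+\xi}\,\mathfrak p(\theta,\xi)$ to
$$e_ke^{\mu_+\xi}\bigl(|k|^2A_{tt}(\partial_\xi+\mu_+-\mu_-)\partial_\xi
+|k|\mathcal M_1+\mathcal M_2\bigr)\mathfrak p,$$
where $\mathcal M_i$ is a differential operator, of order at most $i$ in
$\theta$, with coefficients polynomial in $\xi$ and smooth in $\hat k$. Start
from $\mathfrak p_{-1}=0$ and $\mathfrak p_0=\tilde b(u)$. There are unique
polynomials $\mathfrak p_j$ in $\xi$, $j\ge1$, vanishing at $\xi=0$, with
$$A_{tt}(\partial_\xi+\mu_+-\mu_-)\partial_\xi\mathfrak p_j
=-\mathcal M_1\mathfrak p_{j-1}-\mathcal M_2\mathfrak p_{j-2}.$$
Multiply $e_ke^{\mu_+\xi}\sum_{j\le M'}|k|^{-j}\mathfrak p_j$ by a function of
$t$ supported in the strip and equal to $1$ near $0$. The product has boundary
value $\tilde b(u)e_k$. Its conormal derivative is $e_k$ times a finite sum of
homogeneous terms, and the term of degree $1-j$, $j\le M'$, defines $T_j$. It
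solves the equation up to an error $\mathfrak e$ for which the right side of
(\ref{energy}) is $O(|k|^{l+1-M'})$.

The true conormal derivative thus differs from the approximate one, after
multiplication by $e_{-k}$, by $O(|k|^{2l-M'})$ in $H^{l-1}$. We take
$M'=M+2l$ and $m$ large, and put the terms with $j>M$ into the remainder. All
these objects are holomorphic in $u$ with uniform bounds, and the construction
commutes with translations. This proves (\ref{DNexp}).

At $u=w$, $\Lambda$ is a classical pseudodifferential operator (see
\cite[\S2.4]{AM}). Its principal symbol is $J$ times the length of the covector
$k$ on $\Sigma$, that is, $|\rho X_s-\sigma X_r|$. The formulas for $T_0$ and
$T_1$ follow from the usual expansion of such an operator applied to $be_k$.
\end{proof}

Since $T_0(0,\rho)=h|\rho|$ and $\partial_\sigma T_0$ is homogeneous of degree
zero, the case $M=0$ and (\ref{L}) give, for every subordinate function $b$,
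\begin{equation}\label{far}
e_{-k}L(be_k)=(\nu\sigma^2-|\rho|)hb+\cO(1+|\sigma|).
\end{equation}

\section{Expanding (\ref{L}) near the parabola}

The first term of (\ref{far}) dominates except in the set
$$\mathcal Z=\{k\in\Gamma^*:\ |\sigma|\ge\sigma_0,\
\tfrac12\nu\sigma^2\le\rho\le2\nu\sigma^2\}$$
and in $-\mathcal Z$. Here $\sigma_0$ is large, depending on the integer $N$
below. On $\mathcal Z$, $|k|$ is comparable to $\sigma^2$.

\begin{proposition}\label{normal}
There are constants $\kappa_0,\kappa_1,\dots$ and a subordinate function
$\gamma$ with the following property. For each $N\ge1$ there are functions
$b_k=h^{-1}e^\gamma+\cO(|\sigma|^{-1})$, $k\in\mathcal Z$, such that
\begin{equation}\label{near}
e_{-k}L(b_ke_k)=(\Theta_N(\sigma)-\rho)\bigl(e^\gamma+\cO(|\sigma|^{-1})\bigr)
+\cO(|\sigma|^{-N-1}).
\end{equation}
\end{proposition}

\begin{proof}
We expand $T_j(\sigma,\rho)=\rho^{1-j}T_j(\sigma/\rho,1)$ in powers of
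$\sigma/\rho$. By Proposition \ref{propDN}, for subordinate $b$ and
$k\in\mathcal Z$,
$$e_{-k}L(be_k)=L_N(\sigma,\rho)b+\cO(|\sigma|^{-N-1}),$$
where
$$L_N(\sigma,\rho)=\nu(\sigma+D_s)h(\sigma+D_s)
-\sum_{2j+l\le N+2}\sigma^l\rho^{1-j-l}\,T_{jl}.$$
The $T_{jl}$ are differential operators with subordinate coefficients. We have
$T_{00}=h$ and $T_{01}=-hf$, while $T_{02}$ and $T_{10}-hD_r+hfD_s$ have order
zero. Note that $L_N$ makes sense for complex $\rho\ne0$, so we need not check
that the $\kappa_j$ are real.

We first construct an approximate null vector of $L_N(\sigma,\Theta_N(\sigma))$,
leaving $\kappa_0,\dots,\kappa_N$ to be determined. Let
$$b_*=h^{-1/2}\exp\Bigl(-\frac i{2\nu}\partial_s^{-1}f\Bigr).$$
By (\ref{gauge}), $2\nu D_sb_*/b_*+\nu D_sh/h+f=\kappa_{-1}$. Expanding in
powers of $1/\sigma$, we therefore find
\begin{equation}\label{conj}
(hb_*)^{-1}L_N(\sigma,\Theta_N)\,b_*
=2\nu\sigma D_s+\sum_{j=0}^N\sigma^{-j}(Y_j-\kappa_j)+\cdots.
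\end{equation}
The $Y_j$ are differential operators with subordinate coefficients, and the
dots stand for finitely many such operators multiplied by numbers of size
$O(|\sigma|^{-N-1})$. The first one has the form
$$Y_0=-D_r+\nu D_s^2+c_1D_s+c_0.$$
The constants $\kappa_i$, $i\ge0$, enter the $Y_j$ only through the terms of
$L_N$ with a negative power of $\rho$. These terms are $O(1)$, and $\kappa_i$
occurs in them at relative order $\sigma^{-i-2}$. Hence $Y_j$ involves only
those $\kappa_i$ with $i\le j-2$, and it does not depend on $N\ge j$.

Apply (\ref{conj}) to $\sum_{j=0}^{N+1}\sigma^{-j}A_j$. The result is
$\cO(|\sigma|^{-N-1})$ if the $A_j$ are subordinate, $D_sA_0=0$, and
\begin{equation}\label{transport}
2\nu D_sA_{j+1}+\sum_{i=0}^j(Y_i-\kappa_i)A_{j-i}=0,\qquad0\le j\le N.
\end{equation}
Equation (\ref{transport}) determines $(I-\Pi)A_{j+1}$, by means of
$\partial_s^{-1}$, provided that $\Pi$ annihilates the sum. On the range of
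$\Pi$ we have $\Pi Y_0=-D_r+\Pi c_0$. So for $j=0$ the condition is met by
$$\kappa_0=\langle c_0\rangle,\qquad A_0=\exp(i\partial_r^{-1}c_0).$$
For $j\ge1$ the function $(I-\Pi)A_j$ is already known, and we seek
$\Pi A_j=A_0B_j$ with $B_j=\Pi B_j$. The condition then reads
$$D_rB_j+\kappa_j=C_j,$$
where $C_j=\Pi C_j$ is known. We take $\kappa_j=\langle C_j\rangle$ and
$B_j=i\partial_r^{-1}C_j$, and we finish with $\Pi A_{N+1}=0$. All the $A_j$ are
subordinate, and the $\kappa_j$ do not depend on $N$.

Put $b_k=b_*\sum\sigma^{-j}A_j$ and
$$\gamma=\tfrac12\log h-\frac i{2\nu}\partial_s^{-1}f+i\partial_r^{-1}c_0,$$
so that $e^\gamma=hb_*A_0$. It remains to replace $\Theta_N$ by $\rho$. The term
$-\rho h$ of $L_N$ contributes $(\Theta_N-\rho)hb_k$. The terms with $j+l=1$ do
not contain $\rho$. For $j+l\ge2$, since $\rho$ and $|\Theta_N|$ are both
comparable to $\sigma^2$,
$$|\sigma^l(\rho^{1-j-l}-\Theta_N^{1-j-l})|\le C\sigma^{-2}|\Theta_N-\rho|.$$
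This gives (\ref{near}).
\end{proof}

\section{Inverting $L$ and proving Theorem \ref{equiv}}

\begin{proposition}\label{param}
If {\rm(iii)} holds, then for every $l$ there are subordinate operators $E_l$ of
finite order and $K_l$ of order $-l$ with $E_lL+K_l=I$.
\end{proposition}

\begin{proof}
Put $\gamma_k=\gamma$ for $\rho\ge0$ and $\gamma_k=\bar\gamma$ for $\rho<0$. For
$k\in\mathcal Z$ set
$$v_k=\frac{b_k}{\Theta_N(\sigma)-\rho},\qquad v_{-k}=\overline{v_k},$$
with $N$ as in (iii). For the other large $k$ we have
$|\nu\sigma^2-|\rho||\ge\frac13(\nu\sigma^2+|\rho|)$, and we set
$v_k=h^{-1}e^{\gamma_k}/(\nu\sigma^2-|\rho|)$. For the finitely many remaining
$k$ let $v_k=0$. The divisors here are numbers, and they are kept fixed in the
holomorphic extensions. By (iii), (\ref{far}), (\ref{near}) and the reality of
$L$,
$$v_k=\cO((1+|k|)^N),\qquad
e_{-k}L(v_ke_k)=e^{\gamma_k}+\cO((1+|k|)^{-1/2}).$$
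Let $P_+$ and $P_-$ be the projections on the modes with $\rho\ge0$ and
$\rho<0$. By (\ref{op}) the operator $Q:e_k\mapsto v_ke_k$ is subordinate, and
$$LQ=\mathcal W+\mathcal R,\qquad\mathcal W=e^\gamma P_++e^{\bar\gamma}P_-,$$
with $\mathcal R$ subordinate of order $-\frac12$.

We invert $\mathcal W$ by Wiener--Hopf factorization. Let
$\gamma_\pm=\pm P_\pm(\gamma-\bar\gamma)$, so that
$\gamma-\gamma_+=\bar\gamma-\gamma_-$. Multiplication by $e^{\pm\gamma_+}$
preserves the range of $P_+$, and multiplication by $e^{\pm\gamma_-}$ preserves
that of $P_-$. Hence
$$\mathcal W^{-1}=(e^{-\gamma_+}P_++e^{-\gamma_-}P_-)\,e^{\gamma_+-\gamma},$$
which is subordinate of order zero. Since $L$ is its own transpose, transposing
$LQ\mathcal W^{-1}=I+\mathcal R\mathcal W^{-1}$ gives $E'L=I-K'$, with $E'$ and
$K'$ subordinate and $K'$ of order $-\frac12$. Multiplying on the left by
$I+K'+\dots+K'^{\,j-1}$ with $j\ge2l$ finishes the proof.
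\end{proof}

We can now prove Theorem \ref{equiv}. Proposition \ref{param} shows that (iii)
implies (i). If (i) holds, the Fr\'echet space
$\{v\in H^{-1}:\cL v\in C^\infty\}$ lies in $L^2$, and the closed graph theorem
gives (ii).

Assume (ii), with $d$ a positive integer, and apply it to $v=b_ke_k$,
$k\in\mathcal Z$, with $N=2d+1$. As $|\sigma|\to\infty$, $\|v\|_0$ tends to
$\|h^{-1}e^\gamma\|_0>0$ and $\|v\|_{-1}\to0$. So (\ref{near}) yields
$$1\le C|\sigma|^{2d}\bigl(|\Theta_N(\sigma)-\rho|+|\sigma|^{-N-1}\bigr)$$
for large $|\sigma|$. This is (iii) on $\mathcal Z$, and off $\mathcal Z$ the
inequality is obvious.

For a diamond wave $L$ commutes with both reflections, and we use instead the
part of $b_ke_k$ which is odd in $s$ and even in $r$. This is a signed average
of four reflected copies of $b_ke_k$. They oscillate with frequencies
$(\pm\sigma,\pm\rho)$, so they are asymptotically orthogonal. The $L^2$ norm of
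the average stays bounded below, and the argument is unchanged. \qed

\section{Linearizing the system (\ref{F})}

To prove Theorem \ref{main} we may assume (iii), and we have to verify
(\ref{left}). Write a variation $\dot w$ of $w$ as
$$\dot X=\zeta n+\alpha X_s+\beta X_r,\qquad\dot\psi=v+(U-c)\cdot\dot X.$$
The passage between $\dot w$ and $(v,\zeta,\alpha,\beta)$ is given in both
directions by matrices of subordinate functions. Since $U-c=\nabla\phi$ on
$\Sigma$, $v$ is the trace of the variation of $\phi$ at a fixed point of
space. It is the usual good unknown \cite{La,AM}.

Let $\dot F=F'(w)\dot w$. The variations with $v=\zeta=0$ are infinitesimal
changes of coordinates, and they do not affect the equations $F_1=F_2=0$. Under
a normal displacement, $\dot n=-\nabla_\Sigma\zeta$. Also
$\nabla^2\Phi(n,n)=-\operatorname{div}_\Sigma U$, because $\Phi$ is harmonic and
$\partial_n\Phi=0$. Thus the variation of $\partial_n\Phi$ is
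$\partial_nv-\operatorname{div}_\Sigma(\zeta U)$. Furthermore
$F_2=-p-\frac12(F_1/J)^2$. It follows that
$$\dot F_1=\Lambda v-\partial_s(JV\zeta),\qquad\dot F_2=Vv_s+a\zeta,$$
or, since $JV^2/a=\nu h$,
\begin{equation}\label{vzeta}
Lv=-\dot F_1-\partial_s(JVa^{-1}\dot F_2),\qquad
\zeta=a^{-1}(\dot F_2-Vv_s).
\end{equation}

The remaining components of $F$ are local expressions, followed by $\Pi$ in the
case of $F_5$. For the change of coordinates generated by
$Y=\alpha\partial_s+\beta\partial_r$, the Lie derivatives of the velocity and of
the metric give
\begin{gather*}
\dot U^s=YV-V\alpha_s,\qquad\dot U^r=-V\beta_s,\qquad\dot a=Ya,\\
\dot J=YJ+J(\alpha_s+\beta_r),\qquad\dot h=Yh+h(\alpha_s+f\beta_s),\\
\dot f=Yf+\alpha_r+f(\beta_r-\alpha_s)+(h^{-2}|X_r|^2-2f^2)\beta_s.
\end{gather*}
As $Yq=0$, we obtain
\begin{equation}\label{tri}
\begin{aligned}
\dot F_3&=-V\beta_s+\mathcal A_3(v,\zeta),\\
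\dot F_4&=\beta_r-2\alpha_s-f\beta_s+\mathcal A_4(v,\zeta),\\
\dot F_5&=\partial_r\Pi\alpha+\mathcal A_5(v,\zeta,\beta,\alpha_s),
\end{aligned}
\end{equation}
where the $\mathcal A_i$ are subordinate operators. In the last line we used
$\Pi(\alpha f_s)=-\Pi(f\alpha_s)$.

Say that a linear expression in $\dot w$ is \emph{recovered} if, for every $l$,
it equals $E\dot F+K\dot w$ with $E$ subordinate of finite order and $K$
subordinate of order $-l$. Sums of recovered expressions, and their images under
subordinate operators, are recovered. So are $\langle\alpha\rangle$ and
$\langle\beta\rangle$, with $E=0$.

By (\ref{vzeta}) and Proposition \ref{param}, $v$ is recovered, and then so is
$\zeta$. The first line of (\ref{tri}) recovers $\beta_s$. Applying $\Pi$ to the
second line recovers $\partial_r\Pi\beta$, and hence
$$\beta=\partial_s^{-1}\beta_s+\partial_r^{-1}\partial_r\Pi\beta
+\langle\beta\rangle.$$
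The second line now gives $\alpha_s$, the third gives $\partial_r\Pi\alpha$, and
$\alpha$ follows in the same way. Thus $\dot w$ itself is recovered. Taking
$l=1$, so that $K$ is compact on $L^2$, we have (\ref{left}). By Proposition
\ref{newton} $w$ is analytic, and Theorem \ref{main} is proved. \qed

\section{The divisors of the waves (\ref{IPwaves})}

We shall show that $\nu$ is strictly monotone in $\eps$ and then count the
amplitudes at which (iii) fails.

We compute (\ref{nu}) in the initial coordinates for diamond waves. There
$X=(s,Z,y)$ with $\Pi(Z-r)=0$. We have $Jn_3=Z_r$ and $V^2h^2=1-2gy$, and the
vertical component of Euler's equation gives $an_3=g+(V\partial_s)^2y$. Hence
\begin{equation}\label{gq}
gq=\frac{(1-2gy)\,Z_r}{h^3\,\bigl(1+g^{-1}(V\partial_s)^2y\bigr)}.
\end{equation}
Put $\mathsf c=\cos s\cos\ell r$. Up to errors $O(\eps^2)$,
$$y=-\eps\omega\mathsf c,\qquad V=1+\eps\mathsf c,\qquad
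Z=r+\eps\ell\cos s\sin\ell r.$$
Of the second order terms we need only the mean of $y$. Integrate the identity
$\operatorname{div}(\Phi_y\nabla\Phi)+p_y=-g$ over one period of the fluid above
a level $y=-t$. Since $p=gt+o(1)$ there as $t\to\infty$, we find that $\eta$ has
mean zero in $x$. So $\langle yZ_r\rangle=0$, and
$\langle y\rangle=\eps^2\omega\ell^2/4+O(\eps^3)$. The factors of (\ref{gq}) now
have the following expansions.
$$
\begin{array}{c|c|c}
\text{logarithm of}&\text{term in }\eps&\text{mean of the term in }\eps^2\\
\hline
1-2gy&2\mathsf c&-\omega^2/2\\
Z_r&\ell^2\mathsf c&-\ell^4/8\\
h&0&(\omega^2+\ell^2)/8\\
1+g^{-1}(V\partial_s)^2y&\omega^2\mathsf c&\omega^2/4-\omega^4/8
\end{array}
$$
Using $\ell^2=\omega^2-1$, the two entries for $\log(gq)$ are $\mathsf c$ and
$\frac14-\frac54\omega^2$. Those for $(gq)^{-1/2}$ are therefore $-\mathsf c/2$
and $\frac58\omega^2-\frac3{32}$. Since $\Pi\mathsf c=0$, (\ref{nu}) gives
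$g\nu=1-(\frac54\omega^2-\frac3{16})\eps^2+O(\eps^3)$. With the value of $g_1$
this becomes $\nu=\omega-\nu_1\eps^2+O(\eps^3)$, where
$$\frac{\nu_1}{\omega^2}=\frac\omega4\bigl((\omega-1)^2+1\bigr)+2
-\frac{9\omega}{4(2\omega-1)}+\frac5{16\omega}.$$
For $\omega\ge1$ the first term is at least $\frac14$ and the third at least
$-\frac94$. So $\nu_1>0$, in agreement with the nondegeneracy found in
\cite{IP}.

The streamlines, and with them (\ref{gq}) and (\ref{nu}), can be defined for any
small pair $(\psi,\eta)\in H^{23}$ with the diamond symmetries, whether or not
it is a solution. This involves solving an ordinary differential equation with
$C^{20}$ right side and differentiating at most twice, so $\nu$ is a $C^3$
function of $(\psi,\eta,g)$. By (\ref{IPwaves}), on $\cE$ near $0$ it is the sum
of a $C^3$ function of $\eps$ and of $\eps^3$ times a Lipschitz function. Hence
there is $\eps_1>0$ such that
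\begin{equation}\label{mono}
\nu(\eps')-\nu(\eps)\ge\tfrac12\nu_1\eps\,(\eps-\eps'),\qquad
\eps'<\eps\text{ in }\cE\cap(0,\eps_1).
\end{equation}

Fix $N\ge2$. The constants $\kappa_{-1},\dots,\kappa_N$ are obtained from the
wave by finitely many operations: solving for the streamlines, composing and
inverting diffeomorphisms, differentiating, integrating, and applying smooth
functions. For our small waves the Jacobians and denominators involved stay
away from zero. So there is an $m$ such that these constants are Lipschitz
functions of $(\psi,\eta,g)$ on bounded subsets of $H^m\times H^m\times\R$.

As the waves are smooth, $\cE\cap(0,\eps_1)$ is the union of the sets
$$\cE_j=\{\eps\in\cE:\ 1/j\le\eps<\eps_1,\ \|(\psi,\eta)\|_{Nm}\le j\},\qquad
j\ge1.$$
On $\cE_j$ the wave is Lipschitz in $L^2$ and bounded in $H^{Nm}$. By
interpolation it is H\"older continuous of exponent $1-1/N$ in $H^m$, and hence
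so are $\kappa_{-1},\dots,\kappa_N$.

For $k\in\Gamma^*=\mathbb Z\times\ell\mathbb Z$ with $\sigma\ne0$, let
$\cE_{j,k}$ be the part of $\cE_j$ where $|\rho-\Theta_N(\sigma)|<|\sigma|^{-N}$.
If two points of $\cE_{j,k}$ are at distance $\Delta$, then (\ref{mono}) gives
$$\sigma^2\Delta\le C\bigl(|\sigma|\Delta^{1-1/N}+|\sigma|^{-N}\bigr),$$
with $C$ depending on $j$ and $N$. So $\cE_{j,k}$ has diameter
$O(|\sigma|^{-N})$. For each $\sigma$ it is empty except for $O(\sigma^2)$
values of $\rho$. Since $\sum\sigma^2|\sigma|^{-Nt}<\infty$ for $t>3/N$, the
points lying in infinitely many $\cE_{j,k}$ form a set of Hausdorff dimension at
most $3/N$. The same is then true of the union of these sets over $j$.

Outside this union (iii) holds, and the wave is analytic by Theorems \ref{equiv}
and \ref{main}. As $N$ is arbitrary, Theorem \ref{diamond} follows. \qed

\end{document}
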